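\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\eps}{\varepsilon}
\newcommand{\past}{\operatorname{past}}
\newcommand{\arr}{\operatorname{arr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\Led}{\mathcal{L}}
\newcommand{\scd}{\sigma^{\mathit{cd}}}
\newcommand{\sjd}{\sigma^{\mathit{jd}}}
\newcommand{\rjd}{r^{\mathit{jd}}}
\newcommand{\ran}{r^{\mathit{an}}_m}

\title{Jurydag: An Exactly Incentive-Compatible Blockchain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
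Colordag is an $\eps$-sure Nash equilibrium: over a bounded horizon, following it is a best response for a minority miner except with probability~$\eps$, despite network delays and even if the miner knows the future. We determine when $\eps$ can be~$0$. We present \emph{Jurydag}, which is an exact Nash equilibrium against the same adversary, for every bound $\alpha<1/2$ on mining power and with no horizon. With probability one, every block that follows the protocol is paid in full, and every block that is late by more than seven times the delay bound is paid nothing. Jurydag requires that miners observe the network also before they start mining. We prove that without this, no protocol that is an exact equilibrium can punish withholding. For that setting we give a new revenue scheme for Colordag's own strategy. Its $\eps$ does not depend on the horizon, is exponentially small in the time for which the miner is active, and is $0$ for a miner who stays forever. The share of blocks that it tolerates is optimal up to a constant factor in the distance from~$1/2$.
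\end{abstract}

\section{Introduction}

A proof-of-work blockchain is secure if most of the mining power follows the protocol~\cite{nakamoto,gkl,pss}. Miners are paid to do so, and the payments must be designed with care. In Bitcoin, a miner with well under half of the power can raise its share of the revenue by withholding blocks~\cite{es,ssz}. Fruitchain~\cite{fruit} makes the gain negligible for every minority miner, but leaves some deviations free of risk.

Abraham, Dolev, Eyal, and Halpern~\cite{colordag} therefore asked for more. Their protocol, Colordag, is an \emph{$\eps$-sure Nash equilibrium (NE)}: following it is a best response outside a set of histories of probability~$\eps$. Their model is demanding. Messages are delayed by up to $\Delta$ rounds, miners come and go, and the deviator knows all of the scheduler's future choices. The result has three limitations. The exceptional set has positive probability. The system must stop at a time~$T_{\max}$, on which the parameters depend, as they do on~$\eps$. And the guarantee covers only miners who are active for long enough.

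More recently, Mueller-Frank, Pan, and Tamuz~\cite{mpt} showed that \emph{inertial mining} is an exact equilibrium when every miner has less than half of the power, and that no decentralized equilibrium exists when some miner has more than half. Their result keeps Bitcoin's reward rule, which ours does not. However, their model has no network delay, the set of miners is fixed, the deviator cannot see the future, and utility is the limiting share over an infinite run.

This leaves open whether an exact equilibrium exists in the model of~\cite{colordag}. Paying every block the same amount gives one trivially, but then attacks on the ledger are free. The question is whether there is an exact equilibrium \emph{that punishes deviations}. We show that the answer turns on whether a miner can know when blocks arrived before it became active.

Our main contribution is \emph{Jurydag}. If miners listen to the network while they are inactive, then Jurydag is an exact NE for every $\alpha<1/2$, for every length of activity, and with no horizon (Theorem~\ref{thm:main}). The assumption is automatic when the set of miners is fixed. Without it the answer is negative, for every protocol (Theorem~\ref{thm:imp}). For that case we keep Colordag's strategy and change only the way the blockdag is evaluated (Theorem~\ref{thm:anticone}). The resulting protocol depends on neither $\eps$ nor $T_{\max}$. It is a best response for a miner who is active for $n$ rounds except with probability $e^{-\Omega(n)}$, and it is an exact NE for the long-run share. Its threshold is essentially the best possible (Theorem~\ref{thm:tight}).

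The results rest on three ideas.
\begin{enumerate}
\item Each Jurydag block reports when its miner received the earlier blocks. A later block thereby scores both the lateness and the truthfulness of an earlier one. Honest scores differ by $O(\Delta)$, so natural forks need not be penalized at all. Timing has been used against withholding before, by Heilman~\cite{heilman} and by Zhang and Preneel~\cite{zp}, and reported arrival orders underlie fair ordering protocols~\cite{kelkar}.

\item A jury of bounded size errs with positive probability, so we never dismiss the jury. A verdict can be appealed forever to a growing set of blocks, and it is almost surely right in the end. An appeal needs much stronger evidence than the trial did, so a correct verdict is not disturbed and revenue settles quickly. Voting by all later blocks appears in SPECTRE~\cite{spectre}, where it is used to order transactions.

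\item Without reports we cannot tell who caused a fork, so we charge both sides, as do Sliwinski and Wattenhofer~\cite{sw} and Colordag. As in PHANTOM~\cite{phantom}, the evidence of misbehavior is a block that is incomparable with many others. The new point is a choice of charges under which the ratio of honest losses to the deviator's losses is bounded in \emph{every} history, whether or not the deviator manages to reorganize the ledger.
\end{enumerate}

Section~\ref{sec:model} gives the model and the desiderata, and Section~\ref{sec:game} the solution concept. Section~\ref{sec:protocol} describes the two revenue schemes. Section~\ref{sec:analysis} analyzes them and proves the impossibility results. Section~\ref{sec:conclusion} discusses what remains open. The appendices contain the probability estimate and the ledger analysis.

\section{Model and Desiderata}\label{sec:model}

We use the model of~\cite{colordag}, with the bound on the running time removed.

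\subsection{Model}

There are rounds $t=1,2,\dots$. Miner $i$, which may stand for a coalition, is active during an interval $W_i$ of rounds, its \emph{window}. Windows may be infinite. A scheduler first fixes the windows and, for each round, the powers of the active miners. These sum to~$1$, and each is at most $\alpha<1/2$. It then draws, independently in each round, a miner with probability equal to its power. It also draws an independent \emph{tag}, which consists of a uniform \emph{color} in $\{1,\dots,N_C\}$ and a uniform \emph{name} in $[0,1]$. The tag models a hash. The sequence of all draws is the \emph{schedule}.

The chosen miner may generate one block. The block has the tag of the round, a label of the miner's choice, and a nonempty set of pairwise incomparable earlier blocks as parents. We write $\past(b)$ for the set of proper ancestors of~$b$. Two distinct blocks are \emph{incomparable} if neither is an ancestor of the other, and the \emph{anticone} of $b$ is the set of published blocks incomparable with~$b$. Nothing authenticates the miner of a block.

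Block $b$ is generated in round $g(b)$. It is \emph{published} in the first round $p(b)$ in which it or a descendant is broadcast. The \emph{genesis} block has color~$1$ and $g=p=0$, and is known to all in round~$1$. A block broadcast in round $t$ reaches each miner, together with its ancestors, at the start of one of the rounds $t+1,\dots,t+\Delta$. The delay may depend on the recipient and on the whole history. A miner's own block reaches it in round $t+1$. Throughout,
\[
D=\Delta-1 .
\]
Let $G^t$ be the blockdag published by round $t$ (just the genesis if $t\le0$), and let $G^t_j$ be the part that has reached miner $j$ at the start of round~$t$. A \emph{view at $t$} is any ancestor-closed $G$ with $G^{t-\Delta}\subseteq G\subseteq G^t$. Both $G^t$ and $G^t_j$ are views at~$t$.

In~\cite{colordag}, broadcasts go to all miners, and nothing depends on what inactive miners see. Here it matters, so we distinguish two variants.
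\begin{itemize}
\item In the \emph{listening model}, miners receive blocks whether or not they are active. Miner $j$ thus knows the round $\arr_j(b)$ in which $b$ reached it, and
\begin{equation}\label{eq:arr}
p(b)+1\le \arr_j(b)\le p(b)+1+D .
\end{equation}
\item In the \emph{joining model}, a miner receives nothing before its window. In its first round it is handed its view, with no arrival times.
\end{itemize}

A \emph{protocol} consists of a prescribed strategy, a ledger function, and a revenue scheme. The prescribed strategy chooses parents and a label from what the miner has observed, and broadcasts the block at once. A block produced in this way is \emph{compliant}. The ledger function maps a blockdag $G$ to a sequence $\Led(G)$ of blocks. The revenue scheme assigns a number $r(G,b)\ge0$ to each block of~$G$.

We always fix one miner $i$, the \emph{deviator}, and assume that the others follow the prescribed strategy. Their blocks, and the genesis, are \emph{honest}. The deviator knows the entire schedule and the delivery rule. It may build on any earlier blocks, use any labels, and broadcast at any time or never.

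\subsection{Desiderata}\label{sec:desiderata}

In an infinite run the deviator has arbitrarily long lucky streaks, so the constants in the desiderata of~\cite{colordag} have to grow with time.

\begin{definition}\label{def:desiderata}
Let $\kappa$ be a nondecreasing function. A history satisfies the \emph{desiderata with lag $\kappa$} if the following hold for all views $G$ at $t$ and $G'$ at $t'\ge t$.
\begin{itemize}
\item \emph{Ledger consistency.} If $k\le|\Led(G)|-\kappa(t)$, then $\Led(G)$ and $\Led(G')$ have the same $k$th block.
\item \emph{Ledger growth.} If $t'\ge t+\kappa(t)$, then $|\Led(G')|>|\Led(G)|$.
\item \emph{Ledger quality.} In each interval $I\subseteq[1,t]$ of at least $\kappa(t)$ rounds, at least $\nu|I|$ honest blocks of $\Led(G)$ are generated, where $\nu>0$ is a constant.
\item \emph{Revenue consistency.} If $t\ge p(b)+\kappa(p(b))$, then $r(G,b)=r(G',b)$.
\end{itemize}
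\end{definition}

For a run that stops at $T_{\max}$, this gives the four desiderata of~\cite{colordag} with constant $\kappa(T_{\max})$.

\section{Revenue and Exact NE}\label{sec:game}

\subsection{Utility}

The \emph{final revenue} of a published block $b$ is $\lim_t r(G^t,b)$. A block that is never published gets~$0$. If $W_i$ is finite, the utility of $i$ is the total final revenue of its blocks, divided by the total final revenue of all blocks generated in~$W_i$ (with $0/0=0$). This is the utility of~\cite{colordag}.\footnote{There the denominator ranges over the blocks published in $W_i$. The two agree if $i$ broadcasts only while it is active.} If $W_i$ is infinite, we take the $\limsup$ of this ratio over the initial segments of~$W_i$. The proofs apply equally to the $\liminf$.

Consider a finite window, or an initial segment of an infinite one. Suppose that $i$ is chosen in $A$ of its rounds and other miners in $B>0$ of them. Both of our schemes pay at most $1$ per block. Write $A-\ell_A$ for the revenue of $i$ and $B-\ell_B$ for that of the others. Then the share of $i$ exceeds $A/(A+B)$ by
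\begin{equation}\label{eq:gain}
\frac{A-\ell_A}{A+B-\ell_A-\ell_B}-\frac{A}{A+B}
=\frac{A\ell_B-B\ell_A}{(A+B)(A+B-\ell_A-\ell_B)} .
\end{equation}

\subsection{Exact NE}

\begin{definition}
The prescribed strategy is a \emph{best response for $i$ in a schedule} if, for every delivery rule, no behavior gives $i$ a higher utility in that schedule. A protocol is an \emph{$\eps$-sure NE} if, for each $i$, this holds in a set of schedules of probability at least $1-\eps$. It is an \emph{exact NE} if it is a $0$-sure NE.
\end{definition}

This schedule-by-schedule condition implies the conditional-expectation form used in~\cite{colordag}. In particular, an exact NE is an ordinary Nash equilibrium in expected utility.

\section{Jurydag}\label{sec:protocol}

Colordag's strategy $\scd$ takes the leaves of the miner's view as parents and uses no label. Jurydag's strategy $\sjd$ chooses the same parents and adds a report. We describe the ledger first, since both revenue schemes are built on it.

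\paragraph*{The ledger}
As in~\cite{colordag}, the ledger is a longest path among the blocks of one color. Call a block of color $1$ a \emph{leader}. The \emph{depth} of the genesis is~$0$. The depth of any other leader is one more than the largest depth of a leader in its past. Its \emph{predecessor} is the deepest leader in its past. Ties are always broken by least name.

\begin{definition}[Ledger function]
$\Led(G)=(z_0,z_1,\dots,z_d)$, where $z_d$ is the deepest leader of $G$ and $z_{k-1}$ is the predecessor of~$z_k$. Its length is $|\Led(G)|=d$. The \emph{index} of a block $b$ is the least $k$ such that $b\in\past(z_k)\cup\{z_k\}$, if there is one.
\end{definition}

Following~\cite{inclusive}, we also put all blocks that have an index in a line. We sort them by index, then by number of ancestors, then by name, and call the result the \emph{order} of~$G$. Ancestors precede their descendants in it. The block $z_k$ has index $k$, and it determines the order of all blocks of index at most~$k$.

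\paragraph*{Reports}
The label of a Jurydag block $b$ is a \emph{report}, which assigns an integer $\rho_b(y)$ to every $y\in\past(b)$. Blocks without a report, and their descendants, are ignored. Under $\sjd$, miner $j$ reports $\rho_b(y)=\arr_j(y)$.

\begin{definition}[Error and score]
The \emph{error} $\err(b)$ of a published block $b$ is the largest of the numbers
\[
|\rho_b(y)-p(y)-1|\quad(y\in\past(b)),\qquad
p(b)-p(y)\quad(y\notin\past(b)\text{ published}).
\]
If $b\in\past(x)$, the \emph{score} $\score_x(b)$ that $x$ gives to $b$ is the largest of the numbers
\[
|\rho_b(y)-\rho_x(y)|\quad(y\in\past(b)),\qquad
\rho_x(b)-\rho_x(y)\quad(y\in\past(x)\setminus\past(b)).
\]
\end{definition}

Taking $y=b$ shows that both are nonnegative. The error is large if $b$ misreports an arrival time, or if it omits a block that was published long before it. The latter happens when $b$ ignores other blocks, and also when it is withheld while others are mining. The error is not determined by the blockdag, but the scores are.

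\paragraph*{Trials and appeals}
For $n>k\ge1$, the \emph{jury} $J_{k,n}$ is the set of leaders $x\in\past(z_n)\cup\{z_n\}$ with $z_k\in\past(x)$. Requiring jurors to descend from $z_k$ stops a deviator from preparing a large jury in private. The scheme has as a parameter a function $N$ from positive integers to positive integers. A block $b$ of index $k\ge1$ gets a status at each \emph{stage} $n\ge k+N(k)$, as follows. A majority always means more than half.
\begin{itemize}
\item \emph{Trial} ($n=k+N(k)$). If a majority of $J_{k,n}$ give $b$ a score of at most $4D$, then $b$ is \emph{paid}. Otherwise it is \emph{unpaid}.
\item \emph{Appeal} ($n>k+N(k)$). If a majority of $J_{k,n}$ give $b$ a score of at most $2D$, then $b$ becomes paid. If a majority give it a score above $6D$, then it becomes unpaid. Otherwise its status is unchanged.
\end{itemize}

\begin{definition}[Jurydag revenue scheme]
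Let $b$ have index $k\ge1$ in $G$, and let $n=\lfloor(k+|\Led(G)|)/2\rfloor$. Then $\rjd(G,b)=1$ if $n\ge k+N(k)$ and $b$ is paid at stage~$n$. In all other cases $\rjd(G,b)=0$.
\end{definition}

Stopping halfway keeps the unstable end of the ledger from affecting old blocks.

\paragraph*{Revenue without reports}
Our second scheme is for the strategy $\scd$. It has an integer parameter $m\ge\max(1,4D)$. Let $Z(x)$ be the set of blocks that are incomparable with $x$ and lie within $2m$ positions of $x$ in the order.

\begin{definition}[Anticone revenue scheme]
A block $x$ is \emph{flagged} if $|Z(x)|\ge m$. Each flag charges $1/10$ to the flagged block $x$, and $1/\bigl(10(|Z(x)|-2D)\bigr)$ to each block of~$Z(x)$. If $b$ has a positive index, then $\ran(G,b)$ is $1$ minus the charges to~$b$. Otherwise it is~$0$.
\end{definition}

A block lies in at most $4m$ sets $Z(x)$, and $m-2D\ge m/2$. So it is charged at most $1/10+8/10$, and every block with a positive index gets at least~$1/10$. Both schemes can be computed in time polynomial in the size of the labeled blockdag.

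\section{Analysis}\label{sec:analysis}

For the positive results we assume that
\[
N_C\ge\frac{4\Delta}{1-2\alpha},\qquad\text{and we put}\qquad \mu=\frac{1-2\alpha}{4N_C}.
\]
The constants $C_0,C_1,\dots$, and those hidden by $O(\cdot)$, depend only on $\alpha$, $\Delta$, and~$N_C$.

\subsection{Safe schedules}

A round is \emph{bad} if it has color $1$ and $i$ is chosen. It is \emph{good} if it has color~$1$, another miner is chosen, and no other round at distance less than $\Delta$ has color~$1$. For an interval $I$, let $\gamma(I)$ be the number of good rounds in $I$ minus the number of bad ones.

\begin{definition}[Safe schedule]
Let $K\ge3/\mu$ be an integer, and let $\Lambda(s)=K+\lceil32\mu^{-2}\ln s\rceil$. A schedule is \emph{$K$-safe} if $\gamma(I)\ge\mu|I|$ for every interval $I=[s,u]$ with $|I|\ge\Lambda(s)$. It is \emph{safe} if it is $K$-safe for some~$K$.
\end{definition}

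\begin{proposition}\label{prop:safe}
A schedule is $K$-safe with probability at least $1-64\mu^{-2}e^{-\mu^2K/16}$. Hence it is safe with probability~$1$.
\end{proposition}

The proof is in Appendix~\ref{app:safe}. Safety does not depend on what the miners do. The rest of the analysis of Jurydag is deterministic, and holds for all behaviors of $i$ and all delays. This is why the deviator's knowledge of the future does not help it.

\begin{proposition}\label{prop:ledger}
In a $K$-safe schedule, under either $\scd$ or $\sjd$, the following hold.
\begin{enumerate}[label=L\arabic*.,ref=L\arabic*]
\item\label{L1} If $z\ne z_0$ is on the ledger of a view at $t\ge g(z)+\Lambda(g(z))$, then it is on the ledger of every view at every $t'\ge t$.
\item\label{L2} Let $G$ be a view at $t$, and let $I=[s,u]\subseteq[1,t]$ with $|I|\ge\Lambda(s)$. The number of honest blocks of $\Led(G)$ generated in $I$ is positive, and is at least $\mu|I|-2\Lambda(u)$.
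\item\label{L3} Let $b$ be published in round $p\ge1$, and let $w\ge0$ be an integer. All views at rounds $t\ge p+C_0(w+\Lambda(p))$ give $b$ the same index $k$, and their ledgers have a common prefix $z_0,\dots,z_{k+w}$.
\end{enumerate}
Moreover, ledger consistency, growth, and quality hold with lag $O(\Lambda(t))$ and $\nu=\mu/2$.
\end{proposition}

The proof, in Appendix~\ref{app:ledger}, adapts the usual longest-chain arguments~\cite{gkl,pss}. By~\ref{L3}, in a safe schedule the ledgers converge to an infinite \emph{limit ledger}, on which every published block has an index. Applying~\ref{L2} to $[1,g(z_k)]$ shows that $g(z_k)<K$ or $k\ge\mu g(z_k)-2\Lambda(g(z_k))$. Hence, on the ledger of any view,
\begin{equation}\label{eq:time}
g(z_k)=O(k+K).
\end{equation}

\subsection{Jurydag is an exact NE}

We first show that honest jurors are accurate, and then that they form a majority.

\begin{lemma}\label{lem:score}
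In the listening model, every compliant block $b$ has $\err(b)\le D$. If $x$ is honest and $b\in\past(x)$, then $|\score_x(b)-\err(b)|\le D$.
\end{lemma}

\begin{proof}
The report of a compliant block $b$ satisfies~\eqref{eq:arr}. Its past contains $G^{p(b)-\Delta}$, so every published $y\notin\past(b)$ has $p(b)-p(y)\le D$. This gives the first claim.

Let $x$ be generated by $j$ in round $t$, so that $\past(x)=G_j^t$ and $\rho_x=\arr_j$ on this set. A published $y\notin\past(x)$ has $\arr_j(y)>t\ge\arr_j(b)$. Including the negative number $\arr_j(b)-\arr_j(y)$ for each such $y$ does not change the maximum that defines $\score_x(b)$. So $\score_x(b)$ is given by the formula for $\err(b)$ with $\arr_j(\cdot)$ in place of $p(\cdot)+1$. By~\eqref{eq:arr}, this changes each term by at most~$D$.
\end{proof}

\begin{lemma}\label{lem:jury}
In a $K$-safe schedule, on the ledger of any view, a majority of $J_{k,n}$ is honest whenever $n\ge k+C_1(K+\ln k)$.
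\end{lemma}

\begin{proof}
Let $u=g(z_n)$ and $I=(g(z_k),u]$, so that $|I|\ge n-k$. By~\eqref{eq:time},
\[
\Lambda(u)=O\bigl(K+\ln k+\ln|I|\bigr).
\]
For a large enough $C_1$ we therefore have $\mu|I|>2\Lambda(u)$. In particular $|I|\ge\Lambda(u)$, so $\gamma(I)>2\Lambda(u)$.

By~\ref{L2}, some honest ledger block is generated in~$I$. Let $z$ and $z'$ be the first and the last one, and let $I_0=[g(z),g(z')]$. Again by~\ref{L2}, each of the two parts of $I\setminus I_0$ has fewer than $\Lambda(u)$ rounds. The block of a good round in $I_0$ is $z$, or is $z'$, or is generated at least $\Delta$ rounds after $z$ and at least $\Delta$ rounds before~$z'$. In the last case it is a descendant of $z$ and an ancestor of~$z'$. In every case it is an honest member of $J_{k,n}$. Every dishonest member is generated in a bad round of~$I$. So the honest members outnumber the others by at least $\gamma(I)-2\Lambda(u)>0$.
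\end{proof}

\begin{theorem}\label{thm:main}
Consider Jurydag in the listening model, with any $\alpha<1/2$, any $\Delta\ge1$, and any function~$N$. In every safe schedule, and so with probability~$1$, the following hold whatever $i$ does.
\begin{enumerate}[label=(\alph*)]
\item The revenue of each published block is eventually constant, and the same in all views.
\item Every compliant block has final revenue $1$. Every block with error above $7(\Delta-1)$ has final revenue~$0$.
\item The strategy $\sjd$ is a best response for $i$. If $W_i$ is finite and another miner is chosen in it, then $i$ strictly loses by publishing a block with error above $7(\Delta-1)$, or by failing to generate or publish a block when it is chosen.
\end{enumerate}
Thus Jurydag is an exact NE. Moreover, for every $\eps\in(0,1/2]$ there is a choice of $N$ for which, with probability at least $1-\eps$, the infinite run satisfies the desiderata with lag $O(\log(t/\eps))$, whatever $i$ does.
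\end{theorem}

\begin{proof}
Fix a $K$-safe schedule and a published block $b$, with index $k$ on the limit ledger. By Lemma~\ref{lem:jury}, there is an $n_0>k+N(k)$ such that $J_{k,n}$ has an honest majority for all $n\ge n_0$. Any majority of such a jury contains an honest block. By Lemma~\ref{lem:score}, any two honest scores of $b$ differ by at most~$2D$. So it cannot be that one is at most $2D$ and another is above~$6D$. From stage $n_0$ on, therefore, at most one of the two kinds of appeal ever succeeds. The status of $b$ along the limit ledger is thus eventually constant.

Now take a view at $t$, with ledger length $d$, and let $n=\lfloor(k+d)/2\rfloor$. By~\ref{L2}, $d\ge\mu t-2\Lambda(t)$ for large~$t$. At least $(d-k)/2$ ledger blocks follow $z_n$, so $g(z_n)\le t-(d-k)/2\le t-\Lambda(t)$ for large~$t$. By~\ref{L1}, $z_n$ is on the limit ledger. Since $n\to\infty$ as $t\to\infty$, this proves~(a).

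If $b$ is compliant, all honest scores are at most $2D$, so $b$ is paid at every stage $n\ge n_0$. If $\err(b)>7D$, all honest scores are above $6D$, so $b$ is unpaid at every such stage. This proves~(b).

By (b), following $\sjd$ gives $i$ the share $A/(A+B)$, and $\ell_B=0$ whatever $i$ does. If $B=0$, this share is $1$ and cannot be improved. Otherwise~\eqref{eq:gain} is at most $0$, and it is negative if $\ell_A>0$. This holds for a finite window and for every initial segment of an infinite one, which proves~(c).

For the last claim, use Proposition~\ref{prop:safe} to choose $K=O(\log(1/\eps))$ such that the schedule is $K$-safe with probability at least $1-\eps$. Let $N(k)=\lceil C_1(K+\ln k)\rceil$. By Proposition~\ref{prop:ledger}, only revenue consistency remains. In a $K$-safe schedule, every trial and every appeal, on the ledger of every view, now has an honest majority. If the trial finds $b$ paid, some honest score is at most $4D$, so no honest score is above~$6D$. If it finds $b$ unpaid, some honest score is above $4D$, so no honest score is at most~$2D$. In neither case does an appeal change the status.

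Let $p=p(b)$. By~\ref{L3} with $w=0$, we have $k\le p+C_0\Lambda(p)$, so $N(k)=O(\Lambda(p))$. By~\ref{L3} with $w=2N(k)$, all views from round $p+O(\Lambda(p))$ on share the ledger up to $z_{k+2N(k)}$. They all hold the same trial of $b$, and its outcome is the revenue of $b$ in each of them.
\end{proof}

The choice of $N$ affects only how fast revenue settles, and plays no role in the equilibrium. A tolerance of order $\Delta$ cannot be avoided in~(b), since a compliant block can have error $\Delta-1$.

\subsection{Revenue without reports}

We now analyze the protocol $(\scd,\Led,\ran)$, in either model. Put
\[
\lambda=1-\frac{2D}{m},\qquad
\beta=\frac{\lambda}{1+\lambda}=\frac12-\frac{D}{2(m-D)} .
\]
For every $\alpha<1/2$, some $m=O(\Delta/(1-2\alpha))$ gives $\beta>\alpha$. The next two lemmas hold for the order of any view, and for the limit order.

\begin{lemma}\label{lem:charge}
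Each flag charges the blocks of $i$ at least $1/10$ in total, and the honest blocks at most $1/(10\lambda)$ in total. If all blocks are compliant, there are no flags.
\end{lemma}

\begin{proof}
Two incomparable compliant blocks are generated fewer than $\Delta$ rounds apart. So a compliant block has at most $2D<m$ compliant blocks in its anticone. This gives the last claim.

Let $x$ be flagged, and let $n=|Z(x)|\ge m$. We measure charges in units of $1/10$. If $x$ belongs to $i$, then $i$ pays at least $1$ and the honest blocks pay at most $n/(n-2D)$. If $x$ is honest, then at least $n-2D$ blocks of $Z(x)$ belong to~$i$. So $i$ again pays at least $1$, and the honest blocks pay at most $1+2D/(n-2D)=n/(n-2D)$. Finally, $n/(n-2D)\le1/\lambda$.
\end{proof}

Flags look only at nearby blocks, but a large anticone cannot hide from them.

\begin{lemma}\label{lem:local}
If there are no flags, then each block of the order is incomparable with fewer than $m$ blocks of the order.
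\end{lemma}

\begin{proof}
It suffices to show that blocks more than $2m$ positions apart are comparable. We use induction on their distance. Let $x$ precede $y$ by more than $2m$ positions, so that at least $2m$ blocks lie between them. By the induction hypothesis, those among them that are incomparable with $x$ belong to $Z(x)$. There are fewer than $m$ of these, and the same holds for~$y$. Hence some block between $x$ and $y$ is comparable with both. It is a descendant of $x$ and an ancestor of~$y$.
\end{proof}

\begin{theorem}\label{thm:anticone}
The protocol $(\scd,\Led,\ran)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $W_i$ be finite. In every safe schedule in which $i$ is chosen in at most a fraction $\beta$ of the rounds of $W_i$, the strategy $\scd$ is a best response for~$i$. If the fraction is less than $\beta$, then $i$ strictly loses by any behavior that leaves some published block with an anticone of size at least~$m$.
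\item Let $\alpha<\beta$. Then $\scd$ is a best response for $i$ with probability at least $1-e^{-2(\beta-\alpha)^2|W_i|}$ if $W_i$ is finite, and with probability $1$ if $W_i$ is infinite.
\item For every $\eps\in(0,1/2]$, with probability at least $1-\eps$, the infinite run satisfies the desiderata with lag $O(m+\log(t/\eps))$, whatever $i$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
All flags that charge a block $b$ of index $k$ involve only blocks within $4m$ positions of~$b$. Each index contributes at least one block to the order, so these flags are determined by~$z_{k+4m}$. Thus~\ref{L3} with $w=4m$ shows that final revenues exist in every safe schedule. With Propositions~\ref{prop:safe} and~\ref{prop:ledger}, it also proves~(c). By Lemma~\ref{lem:charge}, following $\scd$ gives $i$ the share $A/(A+B)$.

For (a), the hypothesis says that $A\le\lambda B$; in particular, $B>0$. Let $F$ be the number of flags in the limit order. It is finite, since each flag charges one of the finitely many blocks of~$i$. By Lemma~\ref{lem:charge}, $\ell_A\ge F/10$ and $\ell_B\le F/(10\lambda)$. Hence
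\[
A\ell_B-B\ell_A\le\frac{F}{10\lambda}\,(A-\lambda B)\le0 .
\]
If $A<\lambda B$ and some anticone has size at least $m$, then $F\ge1$ by Lemma~\ref{lem:local}, and the last inequality is strict. Now (a) follows from~\eqref{eq:gain}.

By Hoeffding's inequality, $i$ is chosen in more than $\beta n$ of $n$ given rounds with probability at most $e^{-2(\beta-\alpha)^2n}$. This proves (b) for finite windows.

For an infinite window, let $A,B,\ell_A,\ell_B$ refer to its rounds up to~$T$. By the Borel--Cantelli lemma, almost surely the schedule is safe and $A\le\lambda B$ for all large~$T$. By~\ref{L3}, the flags that charge honest blocks generated by round $T$ involve only blocks generated by a round $T'=T+O(m+\Lambda(T))$. The blocks of $i$ generated in $(T,T']$ are charged at most $T'-T$ in total. So Lemma~\ref{lem:charge} gives $\lambda\ell_B\le\ell_A+(T'-T)$. The numerator of~\eqref{eq:gain} is then at most $B(T'-T)$. The denominator is at least $(A+B)B/10$, because each honest block gets at least $1/10$. The gain is thus at most $10(T'-T)/(A+B)$, which tends to~$0$.
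\end{proof}

In particular, one protocol is an $\eps$-sure NE for every $\eps$, provided that the windows have at least $\ln(1/\eps)/(2(\beta-\alpha)^2)$ rounds.

\begin{note}
The scheme $\ran$ charges only $O(m)$ for a single private chain, however long it is. Colordag pays such a chain nothing, and this feature can be added. Call a block $b$ of index $k$ \emph{stale}, in the spirit of~\cite{sw}, if $k>N(k)$ and $z_{k-N(k)}\notin\past(b)$, and pay stale blocks~$0$.

Let $b$ be compliant and generated in round $p$ of a $K$-safe schedule. By~\ref{L3}, $g(z_k)\le p+O(\Lambda(p))$. By~\ref{L2}, $\past(b)$ contains a block of the limit ledger generated after round $p-O(\Lambda(p))$. So it contains $z_{k'}$ for some $k'\ge k-O(\Lambda(p))$. By~\eqref{eq:time}, $\Lambda(p)=O(K+\ln k)$. Take $N(k)=\lceil C_2(K+\ln k)\rceil$ with $C_2$ large. Then no compliant block is stale in a $K$-safe schedule, and only finitely many are stale in any safe schedule. Stale blocks of $i$ only increase~$\ell_A$, and staleness is determined by~$z_k$. So Theorem~\ref{thm:anticone} still holds, with (a) restricted to $K$-safe schedules, and with the probability of a schedule that is not $K$-safe added to the finite-window error in~(b).
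\end{note}

\subsection{Impossibility results}

We now show that Theorem~\ref{thm:main} needs the listening model, and that Theorem~\ref{thm:anticone} cannot be made exact for finite windows. We consider arbitrary protocols under which final revenues exist. An \emph{opening} is a run of the first $n$ rounds in which $n$ blocks are generated and published. We \emph{continue} it by replacing all miners in round $n+1$ with a fixed set of new honest miners, and delivering all pending and later messages in the next round.

\begin{theorem}\label{thm:imp}
Let $\alpha>0$ and $\Delta\ge1$. Suppose that a protocol pays every block $1$ when all miners follow it and all delays are~$1$, and that it is an exact NE for every scheduler with powers at most~$\alpha$. In each of the following cases, the $n$ blocks of a continued opening almost surely have equal final revenues.
\begin{enumerate}[label=(\alph*)]
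\item The prescribed strategy is $\scd$, and the opening builds an arbitrary fixed dag.
\item The model is the joining model, and the prescribed strategy is arbitrary. In the opening all delays are $1$, and $n$ distinct miners generate blocks as prescribed, but withhold them for arbitrary fixed periods.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. Then there is a fixed block $y$ of the opening that, with positive probability over the tags and the continuation, gets less than $1/n$ of the total revenue of the $n$ blocks. Consider a scheduler under which $W_i=[1,n]$, all delays are $1$, and the run is continued as above. With positive probability, independently of the tags and the continuation, an honest miner $j$ is chosen in one specified round and $i$ is chosen in the other $n-1$. We show that $i$ can then reproduce the opening, with $y$ as the block of~$j$.

In case (a), miner $i$ first generates and broadcasts the ancestors of~$y$. Next $j$ is chosen, and its block has exactly these ancestors. Then $i$ generates and broadcasts the remaining blocks. The tags are i.i.d., so the change in the order of generation does not affect the distribution of the tagged dag.

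In case (b), let $j$ be the miner of $y$ in the opening, active from the same round and chosen in the same round. Miner $i$ generates every other block in its original round, with its original parents and label, and broadcasts it in its original round. Until it generates $y$, miner $j$ observes exactly what it observed in the opening, so it generates the same block. It now broadcasts $y$ at once, but no other honest miner generates a block before round $n+1$.

In both cases the new miners act only on the blockdag, which is that of the opening. So the final revenues are those of the continued opening. Following the protocol gives $i$ utility $(n-1)/n$. In a set of schedules of positive probability, reproducing the opening gives it more. By deviating in exactly those schedules, $i$ raises its expected utility, which is a contradiction.
\end{proof}

In these openings, then, no deviation changes anyone's share, unless nobody is paid at all.

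\begin{corollary}
For no choice of parameters is Colordag an exact NE for all schedulers.
\end{corollary}

\begin{proof}
Apply (a) to two children of the genesis and a third block that has both as parents. With positive probability the first two have the same color. Colordag then pays $0$ to at least one of them, and $1$ to the third.
\end{proof}

Finally, we show that the gap between $\beta$ and $1/2$ in Theorem~\ref{thm:anticone}(a) is necessary.

\begin{theorem}\label{thm:tight}
Let $\Delta\ge2$, $m\ge2D$, $M=\lceil m/(2D-1)\rceil$, and $\beta'\in(0,1)$. Consider a revenue scheme for $\scd$ that pays every block $1$ when all miners follow~$\scd$. Suppose that for all large $n$ the first $n$ blocks always have positive total revenue, and that for every scheduler with $W_i=[1,n]$:
\begin{enumerate}[label=(\roman*)]
\item $\scd$ is a best response in almost every schedule in which $i$ is chosen at most $\beta'n$ times;
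\item if $i$ is chosen only in round $1$ and all delays are $1$, then withholding its block until round $m+1$ lowers its expected utility.
\end{enumerate}
Then $\beta'/(1-\beta')\le1-1/M$.
\end{theorem}

When $m\ge4D$, the scheme $\ran$ meets these conditions with $\beta/(1-\beta)=1-2D/m$. If $2D-1$ divides $m$, the upper bound is $1-(2D-1)/m$. In general, the optimal threshold is $1/2-\Theta(\Delta/m)$.

\begin{proof}
Consider the following dag on $n$ blocks. A single block $x$ and a chain $Y=(y_1,\dots,y_m)$ both start at the genesis. They are followed by a chain of $n-m-1$ blocks, the \emph{tail}, whose first block has parents $x$ and~$y_m$. Continue this opening. For each of the $n$ blocks, let $\xi(b)$ be $1/n$ minus its expected share of their total revenue, and extend $\xi$ additively to sets. Let $\Xi=\xi(x)+\xi(Y)$, so that the tail has $\xi$-value $-\Xi$. By (i), if $i$ can bring about this dag while owning exactly a set $S$ of at most $\beta'n$ blocks, then $\xi(S)\ge0$.

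Miner $i$ can own any subset of the tail, by following $\scd$ there. Outside the tail it can own just $x$, by withholding it as in~(ii). In particular, $\xi(x)>0$.

It can also own, outside the tail, just $Y\setminus Y'$, where $Y'=\{y_{a+1},\dots,y_{a+s}\}$ is any segment with $1\le s\le2D-1$. To see this, let $s_1=\min(s,D-1)$. Miner $i$ generates $y_1,\dots,y_a$ privately and broadcasts them in round~$a$. Honest miners generate the first $s_1$ blocks of~$Y'$. In round $a+s_1+1\le a+D$, another honest miner, whom none of these blocks has yet reached, generates~$x$. The remaining $s-s_1\le D$ blocks of $Y'$ are generated by honest miners whom $x$ has not yet reached. All these delays are at most $\Delta$ and end by round $a+s+2$. Miner $i$ then completes $Y$, ignoring~$x$.

Partition $Y$ into $M\ge2$ such segments, and average over them. With no tail blocks in $S$, we get $(1-1/M)\xi(Y)\ge0$. Hence $\Xi>0$. Now add to $S$ a uniformly random set of $\lfloor\beta'n\rfloor-m$ tail blocks, and let $\theta=(\lfloor\beta'n\rfloor-m)/(n-m-1)$. Averaging gives
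\[
\xi(x)\ge\theta\,\Xi\qquad\text{and}\qquad(1-1/M)\,\xi(Y)\ge\theta\,\Xi .
\]
The first inequality says that $\xi(Y)\le(1-\theta)\Xi$. So $\theta\le(1-1/M)(1-\theta)$. As $n\to\infty$, we have $\theta\to\beta'$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Against a deviator who knows the future, an exact equilibrium that punishes withholding exists in the listening model, for every $\alpha<1/2$, and does not exist in the joining model. In the joining model the horizon can still be removed, and the error can be made to vanish exponentially in the miner's own lifetime.

Jurydag is a feasibility result. Its reports grow linearly with the history, and we have not optimized the constants. Its revenue is final only in the sense in which a Nakamoto ledger is, since an appeal always remains possible. As in Colordag, the number of colors depends on $\alpha$ and~$\Delta$. Deviations within the tolerance of either scheme gain nothing where our theorems apply, but they need not lose anything.

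Theorem~\ref{thm:imp} uses the deviator's knowledge of the future and a complete turnover of miners. We leave open whether, in the joining model, gradual turnover suffices for an exact equilibrium against a deviator who knows only the past.

\appendix

\section{The Probability of a Safe Schedule}\label{app:safe}

We use McDiarmid's inequality~\cite{mcdiarmid}: if $f$ is a function of $n$ independent variables, and changing one variable changes $f$ by at most $c$, then $\Pr(f\le\mathbb{E}f-x)\le e^{-2x^2/(nc^2)}$ for all $x>0$.

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
Let $q=1/N_C$. A round is bad with probability at most $q\alpha$, and good with probability at least $q(1-\alpha)(1-2Dq)$. The difference is at least $q(1-2\alpha-2Dq)\ge q(1-2\alpha)/2=2\mu$. So $\mathbb{E}\gamma(I)\ge2\mu|I|$.

Let $|I|\ge K$; note that $K\ge3/\mu\ge2D$. The value $\gamma(I)$ depends on the draws of at most $|I|+2D\le2|I|$ rounds. Changing the draw of round $t$ changes the contribution of $t$ by at most~$2$. It affects the goodness of at most one other round on each side of $t$, since two rounds of color $1$ on the same side and within distance $D$ of $t$ spoil each other. So $\gamma(I)$ changes by at most $4$, and
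\[
\Pr\bigl(\gamma(I)<\mu|I|\bigr)\le e^{-\eta|I|},\qquad\text{where }\eta=\mu^2/16 .
\]
We have $e^{-\eta\Lambda(s)}\le e^{-\eta K}s^{-2}$ and $1-e^{-\eta}\ge\eta/2$. Summing over the first round $s$ and the length of $I$, the probability that the schedule is not $K$-safe is at most
\[
\sum_{s\ge1}\sum_{n\ge\Lambda(s)}e^{-\eta n}\le\frac2\eta\,e^{-\eta K}\sum_{s\ge1}s^{-2}\le64\mu^{-2}e^{-\mu^2K/16}.
\]
This tends to $0$ as $K\to\infty$.
\end{proof}

\section{Verifying the Ledger Properties}\label{app:ledger}

An honest block generated in round $t$ has $G^{t-\Delta}$ in its past. This has the following consequence.
\begin{quote}
$(*)$ The block of a good round is deeper than every earlier honest leader, and shallower than every later honest leader.
\end{quote}
We also use that $\gamma(I)\ge\mu K\ge3$ for every interval $I=[s,u]$ with $|I|\ge\Lambda(s)$.

\begin{proof}[Proof of Proposition~\ref{prop:ledger}]
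\emph{\ref{L1}.} By induction on $t'$, it suffices to compare a view $G$ at $t$ with a view $G'$ at $t$ or $t+1$. Suppose that $z$ is on $\Led(G)$ but not on $\Led(G')$. A leader determines its predecessor, so the two ledgers share a prefix and are disjoint after it. Let $z_a$ be the last honest block of this prefix, and let $I=(g(z_a),t+1]$. This interval starts no later than $g(z)$ and has more than $\Lambda(g(z))$ rounds. So $\gamma(I)\ge3$.

Consider a good round in $(g(z_a),t-\Delta]$. Its block $x$ belongs to both views, and by $(*)$ it has depth $k>a$. So both ledgers have a block of depth~$k$. If both of these were honest, both would equal $x$ by $(*)$, contradicting the choice of~$z_a$. Hence one of them was generated in a bad round of~$I$. Distinct good rounds give distinct depths, and so distinct bad rounds. At most two good rounds lie in $(t-\Delta,t+1]$. Therefore $\gamma(I)\le2$, a contradiction.

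\emph{\ref{L2}.} Let $\Led(G)=(z_0,\dots,z_d)$. Call a maximal interval of $[1,t]$ in which no honest block of $\Led(G)$ is generated a \emph{gap}. Consider a gap between consecutive honest ledger blocks $z_a$ and~$z_{a'}$. By $(*)$, its good rounds give distinct depths strictly between $a$ and $a'$. The ledger blocks of these depths are generated in bad rounds of the gap. So the gap has $\gamma\le0$. For the gap after the last honest ledger block $z_a$, the good rounds up to $t-\Delta$ give distinct depths in $(a,d]$, and at most one good round lies in $(t-\Delta,t]$. So this gap has $\gamma\le1$.

It follows that a gap starting in round $s'$ has fewer than $\Lambda(s')$ rounds. As $\Lambda$ is nondecreasing, $I$ is not contained in a gap, which is the first claim. Now split $I$ into the rounds of honest ledger blocks, the gaps between them, and at most two end pieces. Each of these rounds contributes at most $1$ to $\gamma(I)$, and each of these gaps at most~$0$. Each end piece has fewer than $\Lambda(u)$ rounds, by the first claim. Since $\gamma(I)\ge\mu|I|$, the second claim follows.

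\emph{\ref{L3}.} We have $\Lambda(p+x)\le\Lambda(p)+O(1+\ln(1+x))$ for $x\ge0$. So there is a round $u=p+O(w+\Lambda(p))$ such that $I=[p+\Delta,u]$ satisfies $\mu|I|-2\Lambda(u)\ge w+1$; in particular, $|I|\ge\Lambda(u)$. Let $t_0=u+\Lambda(u)$, which is also $p+O(w+\Lambda(p))$. By~\ref{L2}, the ledger of $G^{t_0}$ contains $w+1$ honest blocks generated in~$I$. The first has $b$ in its past, so the last has depth at least $k+w$, where $k$ is the index of $b$ in~$G^{t_0}$. By~\ref{L1}, the last one, and hence the whole ledger up to it, is on the ledger of every view at every $t\ge t_0$.

\emph{The ledger desiderata.} If $1\le k\le|\Led(G)|-\Lambda(t)$, then at least $\Lambda(t)$ blocks were generated after $z_k$ and by round~$t$. So~\ref{L1} gives consistency. If $t'\ge t+\Delta+\Lambda(t+\Delta)$, then by~\ref{L2}, $\Led(G')$ contains an honest block generated in round $t+\Delta$ or later. This block has $G^t$ in its past, so it is deeper than every leader of~$G$. This gives growth. If $I\subseteq[1,t]$ and $|I|\ge4\Lambda(t)/\mu$, then~\ref{L2} gives at least $\mu|I|/2$ honest ledger blocks generated in~$I$, which is quality.
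\end{proof}

\end{document}
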